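\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\f{\frac}
\def\pp{\partial}
\def\ka{\kappa}
\def\eps{\epsilon}
\def\mn{{\mu\nu}}
\def\cA{{\cal A}}
\def\cO{{\cal O}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\result}[2]{\smallskip\noindent{\bf (#1)} {\it #2}\smallskip}

\begin{document}

\title{Discreteness of Effective Space-Time Coordinates and the Uniqueness of Snyder's Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorentz covariant coordinates built from a momentum-dependent shift and rescaling are known to give
Snyder's space-time when their algebra is required to close. We drop this requirement and allow
arbitrary deformation functions. The coordinates still have a five-dimensional form, in which a
spatial coordinate generates the motion of a particle in a one-dimensional potential. On ordinary
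phase space we obtain the exact minimal length from the longest time of flight, and we prove that
discreteness alone forces Snyder's algebra. When the motion is complete, discreteness is instead
equivalent to isochrony. This yields an infinite-dimensional family of covariant space-times which
have Snyder's lattice spectrum without his algebra, and which can be exactly canonical at small
$p^2$. Snyder's is the only one among them whose spatial distance is also discrete.
\end{abstract}

\maketitle

%%%%%%%%%%
\section{The motivation: Quantizing space without closing the algebra}
%%%%%%%%%%

Quantum gravity is expected to limit the resolution of distances without selecting a reference
frame. Two different properties can express such a limit. One is a lower bound on the uncertainty of
a coordinate \cite{KMM}. The other is a discrete spectrum, which Snyder reconciled with Lorentz
invariance by taking the coordinates among the generators of $\so(4,1)$ \cite{snyder}.

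Girelli and Livine showed that this structure arises inside special relativity if the measured
position differs from $x_\mu$ by a momentum-dependent shift and rescaling \cite{GL}. They selected
the deformations for which the brackets close into a Lie algebra, and read the shift and the
rescaling as a fifth position and a fifth momentum. Their spectral conclusions rest on this closure.
They noted that other deformations, such as one which is commutative at small $p^2$, would not close.

The algebras with arbitrary deformation functions have since been worked out \cite{BM,MMMS}. The
minimal uncertainty is known for any deformation in one dimension \cite{MNT}. Bosso, Petruzziello and
Wagner carried that formula over to non-commutative Euclidean coordinates by evaluating it at zero
transverse momentum \cite{BPW} (see also \cite{SM}). In Lorentzian signature, there is a
state-dependent bound for a two-parameter algebra \cite{QT}, and commuting coordinates reduce to a
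restriction on the range of $p^2$ \cite{pye}. To our knowledge, it has not been determined which
covariant deformations have a discrete spectrum, nor whether Snyder's is the only one.

We answer these questions for coordinates linear in $x$, a class which contains all the closed
algebras of \cite{GL}. On ordinary phase space, we compute the minimal length (A) and derive the
closure from discreteness (B). We then extend the five-dimensional structure to all deformations and
classify the discrete ones among those with a complete flow (C). New quantized space-times appear,
and they can reproduce any prescribed deformation on a bounded range of $p^2$ (D). The spatial
distance finally singles out Snyder's algebra again (E). The tools are classical: Abel's solution of
the tautochrone problem, isochronous potentials \cite{LL} and a trace formula \cite{GeLe}.

We work off-shell, without spin, with $\hbar=1$ and the signature $(+---)$. Deformation functions are
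smooth. A self-adjoint operator is called \emph{discrete} if its eigenvectors span the Hilbert space,
infinite degeneracies being allowed. Multiplication by a smooth function of a continuous variable is
discrete only if the derivative of that function vanishes identically. We also use the Abel transform
\be\label{abel}
\cA[\rho](w)\equiv\int^w\f{\rho(s)\,ds}{\sqrt{w-s}}.
\ee
On locally integrable functions supported in $s\ge s_*$ it is injective, because
$\cA^2[\rho]=\pi\int^w\rho$, and it maps $(s-s_*)^{-1/2}$ to the constant $\pi$.

%%%%%%%%%%
\section{Minimal Length and Discreteness of Effective Coordinates}
%%%%%%%%%%

We start on ordinary phase space, with $x_\mu=i\pp/\pp p^\mu$ and $D=p^\nu x_\nu$. The general
covariant coordinates linear in $x$ are\footnote{A further real term $c(p^2)p_\mu$ is removed by a
phase depending on $p^2$. We use the measure for which $X_\mu$ is symmetric as written. Any other
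smooth invariant measure, with the symmetric ordering, gives a unitarily equivalent operator.}
\be\label{class}
X_\mu\,\equiv\,a(p^2)\,x_\mu+b(p^2)\,p_\mu D.
\ee
We let $p^2$ range over an open interval around $0$ on which $[X_\mu,p_\nu]$ is invertible. With
$a(0)=1$, this means $a>0$ and $a+bp^2>0$.

As in \cite{BPW}, the shift can be absorbed in the momentum. We set $q_\mu=g(p^2)p_\mu$, with
$g(0)=1$ and $g'/g=-b/[2(a+bp^2)]$. This change of variables is invertible, since
$dq^2/dp^2=g^2a/(a+bp^2)>0$. With $f=ga$, it gives
\be\label{resc}
X_\mu=if(q^2)\f{\pp}{\pp q^\mu},\qquad [X_\mu,X_\nu]=-i(f^2)'\,j_\mn,
\ee
where $j_\mn$ are the Lorentz generators and $q^2$ ranges over an interval $I=(s_-,s_+)$. These
operators are symmetric on the smooth compactly supported functions in $L^2(d^4q/f)$. Snyder's
coordinates $x_\mu-p_\mu D/\ka^2$, on $p^2<\ka^2$, become
\be\label{snyder}
f=\sqrt{1+q^2/\ka^2},\qquad I=(-\ka^2,\infty).
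\ee

Let $n$ be a unit space-like vector and $X_n=n^\mu X_\mu$. We split $q=un+k$ with $k\cdot n=0$, so
that $q^2=w-u^2$ with $w\equiv k^2$. In terms of the time of flight $t=\int du/f$, the measure is
$dt\,d^3k$ and $X_n=i\pp_t$. For $w\in I$, the variable $t$ runs over one segment, of length
\be\label{T}
T(w)=\int_{s_-}^{w}\f{ds}{f(s)\sqrt{w-s}}=\cA[1/f](w).
\ee
This is either infinite on all of $I$ or smooth on $I$.\footnote{Split the integral at some $w_0<w$.
The convergence of the lower part does not depend on $w$, and we can differentiate it under the
integral sign. The upper part is smooth after the substitution $s=w_0+\sigma(w-w_0)$.}
For $w\ge s_+$ there are two segments, each of length
\be\label{T2}
T(w)=\f12\int_I\f{ds}{f(s)\sqrt{w-s}}.
\ee
By Fatou's lemma this never exceeds $T_*\equiv\sup_IT$.

The domain of the closure $\bar X_n$ consists of the $\psi$ with $\psi,\pp_t\psi\in L^2$ that vanish
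at the finite ends of almost every segment.\footnote{\label{core}Limits of test functions in the graph
norm have this property. Conversely, if such a $\psi$ is graph-orthogonal to all test functions, then
$\pp_t^2\psi=\psi$ on almost every segment, and the boundary conditions give $\psi=0$.}
Wirtinger's inequality on each segment then gives, for real $\lambda$,
$$
\|(\bar X_n-\lambda)\psi\|=\|\pp_t(e^{i\lambda t}\psi)\|\ge\f{\pi}{T_*}\,\|\psi\|.
$$
The constant is approached at $\lambda=0$ by real states $\phi(t)\chi(k)$, which have
$\langle X_n\rangle=0$. It suffices to concentrate $\chi$ where $T$ is close to $T_*$ and to take for
$\phi$ a half sine wave which almost fills the segment. Hence:

\result{A}{For all coordinates \eqref{class}, the infimum of $\Delta X_n$ over the domain of
$\bar X_n$ is $\ell=\pi/\sup_{w\in I}T(w)$.}

In particular, a minimal length does not need the algebra to close. The inequality
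$(f^2)'\ge1/\ka^2$ already implies $\ell\ge1/\ka$. Indeed, the angle $\theta=\arctan[u/(\ka f)]$
varies by at most $\pi$ along a segment, while
$$
\dot\theta=\ka\,\f{f^2+(f^2)'u^2}{\ka^2f^2+u^2}\ge\f1\ka .
$$

Formula (A) is the covariant counterpart of those of \cite{MNT,BPW}, but the supremum cannot be
replaced by the value at $k=0$. Take the algebra of Quesne and Tkachuk \cite{QT}, $a=1-\beta p^2$ and
$b=-\beta'$ with $\beta,\beta'>0$, on the invariant domain $p^2<1/(\beta+\beta')$. With $v=n\cdot p$
and $s=p^2$, the flow of $X_n$ is
$$
\dot v=-(1-\beta s+\beta'v^2),\qquad \dot s=2v\,[1-(\beta+\beta')s].
$$
Thus $|\dot v|\ge\beta'/(\beta+\beta')+\beta'v^2$, and $T\le\pi\sqrt{\beta+\beta'}/\beta'$. Equality
holds on the line $s=1/(\beta+\beta')$, which is invariant under this system. By continuity in the
initial data, the orbits just below that line last almost as long. The exact minimal length is
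therefore
\be
\ell=\f{\beta'}{\sqrt{\beta+\beta'}},
\ee
whereas $k=0$ would give the larger value $\sqrt{\beta+\beta'}$.

\medskip

We now turn to the spectrum. When $T$ is finite, $X_n$ has many self-adjoint extensions. We can avoid
choosing one by considering the length $L_n\equiv(X_n^\dagger\bar X_n)^{1/2}$, whose square is the
Dirichlet Laplacian on each segment. Suppose that $L_n$ is discrete. An infinite segment carries no
normalizable eigenfunction, so $T$ is finite. Then $L_n$ is a direct sum of multiplication operators
by $m\pi/T(k^2)$, $m\ge1$, and we must have $T'=0$ on $I$ and on $w>s_+$.

The same conclusion holds if we assume instead that $X_n$ has a discrete self-adjoint extension
$\tilde X$ commuting with the conserved invariant $w$. Its eigenvectors are proportional to
$e^{-i\lambda t}$ on each segment, so $T$ is again finite. Suppose $T'\ne0$ on a compact interval of
values of $w$. Some eigenvector does not vanish there, and its restriction $\psi$ to this interval is
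still an eigenvector. We measure $t$ from the start of each segment and set
$\psi_1=e^{-2\pi it/T}\psi$. The difference $\psi_1-\psi$ vanishes at both ends, so it lies in the
domain of $\bar X_n$. Hence $\psi_1$ lies in the domain of $\tilde X$, and
$$
\tilde X^m\psi_1=(\lambda+2\pi/T)^m\,\psi_1,\qquad m\ge1.
$$
These moments identify the spectral measure of $\psi_1$ with the distribution of the bounded function
$\lambda+2\pi/T(k^2)$. That distribution has no atoms, which contradicts discreteness.

It remains to solve $T'=0$. First, \eqref{T2} has a strictly negative derivative, so $s_+=\infty$.
Second, $s_-$ is finite. Otherwise, the mean of $T$ over $(-W,0)$ would be $\int_{-\infty}^0K_W\,ds/f$,
with
$$
K_W(s)=\f2W\Big(\sqrt{|s|}-\sqrt{(|s|-W)_+}\Big)\le\f{2}{\sqrt{|s|}}
$$
and $(\cdot)_+$ the positive part. Since $T(0)$ is finite, this mean would tend to zero as
$W\to\infty$ by dominated convergence, which is impossible for a positive constant. Finally, the
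injectivity of $\cA$ gives $f\propto\sqrt{s-s_-}$, and $f(0)=1$ leads to \eqref{snyder}.

Conversely, \eqref{snyder} gives $T=\pi\ka$. Then $L_n$ has the eigenvalues $m/\ka$, and the periodic
extension of $X_n$ has the spectrum $2\Z/\ka$. We have proved:

\result{B}{For the coordinates \eqref{class}, the following are equivalent: $L_n$ is discrete; $X_n$
has a discrete self-adjoint extension commuting with $w$; the normal form \eqref{resc} is Snyder's,
Eq.~\eqref{snyder}.}

To sum up, many deformations have a minimal length on ordinary phase space, but only one is discrete.
Both the $\so(4,1)$ algebra and the bound $q^2>-\ka^2$ found in \cite{GL} follow from the spectrum of
a single coordinate. Next, we ask what happens when the momentum space is continued past its boundary.

%%%%%%%%%%
\section{The 5d Structure and Isochronous Space-Times}
%%%%%%%%%%

Let us allow the momentum space to be a hypersurface $p^2=S(\xi)$ in five dimensions. Here $\xi$ ranges
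over an open interval, and $S,S'$ have no common zero. Ordinary momentum space is $S=\xi$ and de Sitter
space is $S=\xi^2-\ka^2$. The covariant coordinates are $X_\mu=iV_\mu$, with
\be\label{V}
V_\mu\,\equiv\,a(\xi)\f{\pp}{\pp p^\mu}+b(\xi)\,p_\mu p^\nu\f{\pp}{\pp p^\nu}
+\gamma(\xi)\,p_\mu\pp_\xi .
\ee
These vector fields are tangent to the hypersurface when $\gamma S'=2(a+bS)$. We assume that $\gamma$
does not vanish, since a zero of $\gamma$ would be a mass shell that no $V_\mu$ can cross.

We define $g>0$, new variables $(q,\zeta)$ and a function $U(\zeta)$ by
$$
\f{g'}{g}=-\f b\gamma,\quad q=gp,\quad d\zeta=\f g\gamma\,d\xi,\quad 2U=g^2S.
$$
Then $V_\mu q_\nu=ga\,\eta_\mn$ and $V_\mu\zeta=q_\mu$, and the tangency condition gives
$U'\equiv dU/d\zeta=ga$. The whole deformation thus reduces to one function, on an interval $J$:
\be\label{5d}
q^2=2U(\zeta),\qquad X_\mu=i\Big(U'(\zeta)\f{\pp}{\pp q^\mu}+q_\mu\pp_\zeta\Big).
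\ee
The commutator is
\be
[X_\mu,X_\nu]=-iU''(\zeta)\,j_\mn .
\ee
The $V_\mu$ are divergence free in five dimensions and annihilate $q^2/2-U$, so the $X_\mu$ are
symmetric for the measure $d\omega=\delta(q^2/2-U)\,d^4q\,d\zeta$. The previous section is the
monotonic case $U'=f>0$. The five-dimensional rotations of \cite{GL} are the quadratic case, and
Snyder's algebra is $U''=1/\ka^2$.

We again call $k$ the part of $q$ orthogonal to $n$, and we set $v=n\cdot q$. The flow of $X_n$
conserves $k$ and reads
\be\label{newton}
\dot\zeta=v,\quad \dot v=-U'(\zeta),\qquad E\equiv\f{v^2}2+U=\f{k^2}{2}.
\ee
This is Newton's equation in the potential $U$. Since $k$ has Lorentzian signature, $k^2$ takes all
real values and the whole strip $(\zeta,v)\in J\times\R$ is reached.

From now on we assume that this motion is \emph{complete}, that is, defined for all times. This holds
for instance if $U\to+\infty$ at both ends of $J$. The flow $\Phi_t$ then acts unitarily and preserves
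the test functions, so $X_n$ is essentially self-adjoint (\cite{RS}, Theorem VIII.10). No boundary
condition has to be chosen.

\medskip

Suppose that $X_n$ is discrete. We first show that \eqref{newton} has a closed orbit. An eigenvector
$\psi$ gives a finite invariant measure $|\psi|^2d\omega$, for which $\{v=0\}$ is a null set. By
Poincar\'e's theorem there is a recurrent point with $v\ne0$. If $v$ vanished at most once on its
orbit, $\zeta(t)$ would eventually be monotonic. The limit set would then contain only equilibria,
contradicting recurrence. So there are two turning points and the orbit is closed.

The non-stationary closed orbits fill an open subset of the strip, on which the period $T$ is smooth.
Over a thin annulus of such orbits, $dv\,d\zeta=dE\,dt$ and so $d\omega=dt\,d^3k$. There $X_n$ is a
direct sum of multiplication operators by $2\pi m/T$, $m\in\Z$, with $T$ evaluated at $E=k^2/2$.
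Discreteness makes $T$ locally constant.

Let $\cO$ be a connected component of this open set, and write its period as $2\pi\ka$. The map
$\Phi_{2\pi\ka}$ is the identity on the closure of $\cO$. Hence $\cO$ is both open and closed in the
complement of the equilibria. That complement is connected, because the equilibria form a proper
subset of the axis $v=0$. It therefore equals $\cO$, and $\Phi_{2\pi\ka}$ is the identity on the whole
strip.

The linearized motion at an equilibrium is then periodic, so $U''>0$ there. It follows that $U$ has a
single critical point, a non-degenerate minimum, whose value we call $C/2$. Since all orbits close,
$U\to+\infty$ on both sides. We can thus introduce a smooth variable $z\in\R$ by
$$
2U=z^2+C,\qquad d\zeta=\rho(z)\,dz,\qquad\rho>0.
$$
The orbits are the circles $v^2+z^2=R^2$. If $\rho_e$ is the even part of $\rho$, their period is
$$
\int_0^{2\pi}\rho(R\cos\theta)\,d\theta=2\,\cA\Big[\f{\rho_e(\sqrt s)}{\sqrt s}\Big](R^2).
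$$
It equals $2\pi\ka$ for all $R$ exactly when $\rho_e=\ka$. The odd part of $\rho$ is restricted only
by positivity. This is the classical description of isochronous wells \cite{LL}, and the same freedom
produces Zoll's surfaces \cite{besse}. Conversely, for such a $\rho$ all orbits have the period
$2\pi\ka$, and the decomposition above gives the eigenvalues $m/\ka$. We conclude:

\result{C}{Coordinates \eqref{V} with a complete flow have a discrete $X_n$ if and only if they can
be written, on $q^2=z^2+C$ with $z\in\R$, as
\be\label{iso}
X_\mu=\f{i}{\ka\,[1+\eps(z)]}\Big(z\f{\pp}{\pp q^\mu}+q_\mu\pp_z\Big),
\ee
where $\eps$ is smooth and odd, and $|\eps|<1$. The spectrum of $X_n$ is then $\Z/\ka$, for every
unit space-like $n$.}

For $C<0$ the momentum space is de Sitter space, and $\eps=0$ is Snyder's model. No other $\eps$ gives
his algebra: a constant $U''$ makes $U'=z/[\ka(1+\eps)]$ proportional to $z$, so that $\eps$ is
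constant and hence zero. For example, $\eps=z/\sqrt{z^2+\ka^2}$ with
$\zeta=\ka(z+\sqrt{z^2+\ka^2})$ gives
\be
[X_\mu,X_\nu]=-\f{i}{4\ka^2}\Big(1+\f{3\ka^8}{\zeta^4}\Big)j_\mn .
\ee
Nor are these models related to each other by a covariant relabelling $q\to g(\zeta)q$,
$\zeta\to\tilde\zeta(\zeta)$. Such a map preserves the form \eqref{5d} only if $g$ is constant and
$d\tilde\zeta=g\,d\zeta$. At fixed $C\ne0$ this leaves $g=\pm1$, which only identifies $\eps$ with
$-\eps$.

\medskip

Let us see how much freedom this leaves at low energy. We prescribe a smooth $f>0$ on a window
$s_1\le q^2\le s_2$, and ask that \eqref{iso} coincide there with \eqref{resc} on the sheet $z>0$.
The condition $U'=f$ reads
$$
1+\eps=\f{\sqrt{s-C}}{\ka f(s)},\qquad s=q^2,\qquad C<s_1.
$$
The bound $\eps<1$ requires $s-s_1<4\ka^2f(s)^2$. Conversely, if this holds on the window, it still
holds with $s_1$ replaced by a slightly smaller $C$. We can then extend $\eps$ to a smooth odd function
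of compact support with $|\eps|<1$. Therefore:

\result{D}{A deformation $f$ given on $[s_1,s_2]$ extends to coordinates \eqref{iso} with spectrum
$\Z/\ka$ if and only if $s-s_1<4\ka^2f(s)^2$ on that window. The extension can be chosen equal to
Snyder's at large $q^2$.}

Every $f$ qualifies if $\ka$ is large enough. In particular, the coordinates can be exactly canonical,
$f=1$, on any window of width less than $4\ka^2$, and on no wider one. This realizes the interpolation
suggested in \cite{GL}, from commuting coordinates at small $p^2$ to a constant non-commutativity at
large $p^2$, and it keeps the lattice spectrum. The time of flight lost on one sheet is recovered on
the other. A lattice spectrum therefore does not by itself imply any low-energy correction to the
Heisenberg algebra.

%%%%%%%%%%
\section{The Spatial Distance and Snyder's Algebra}
%%%%%%%%%%

The spectra of the individual coordinates cannot tell the models \eqref{iso} apart. We now look at the
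squared distance $\vec X^2=\sum_iX_i^2$, defined by its Friedrichs extension. It commutes with $q_0$
and with rotations. For $\eps=0$ it is a difference of two Casimir operators, and it is discrete, with
eigenvalues $[N(N+2)-l(l+1)]/\ka^2$, $0\le l\le N$ \cite{LS}. Let us assume that it is discrete for
some $\eps$. We rescale $X$ to set $\ka=1$.

At fixed $q_0$, the momentum space is the three-sphere $r^2+z^2=R^2$, with $r=|\vec q\,|$ and
$R^2=q_0^2-C$. As $q_0$ varies, $R^2$ takes every value above $s_0\equiv\max(0,-C)$. We label the
latitude by the time $t\in[0,\pi]$ of the motion \eqref{newton} from one pole to the other, so that
$\dot\zeta=r$ and $\ddot r=-U''r$.

On a rotation invariant state $\phi(q_0,t)$ we have $\sum_i|X_i\phi|^2=|\dot\phi|^2$, and the measure
is $4\pi r^2\,dt\,dq_0$. The function $\chi=r\phi$ vanishes at the poles, and an integration by parts
gives
$$
\int_0^\pi r^2|\dot\phi|^2\,dt=\int_0^\pi\big(|\dot\chi|^2-U''|\chi|^2\big)\,dt .
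$$
The allowed $\chi$ include all test functions supported away from the poles, and these form a core as
in footnote~\ref{core}. In this sector $\vec X^2$ is thus the direct integral over $q_0$ of the
Dirichlet operators
\be
H_R=-\pp_t^2+Q(t),\qquad Q(t)=-U''(\zeta(t)).
\ee
Their eigenvalues $\lambda_m$, $m\ge1$, are simple and smooth in $R$. Discreteness makes each of them
constant for $R^2>s_0$.

For a smooth potential $Q$ on $[0,\pi]$ with mean $\bar Q$, the trace formula of Gelfand and Levitan
\cite{GeLe} states that $\lambda_m-m^2\to\bar Q$ and
\be
\sum_{m\ge1}\big(\lambda_m-m^2-\bar Q\big)=\f{\bar Q}2-\f{Q(0)+Q(\pi)}4 .
\ee
So $\bar Q$ and $Q(0)+Q(\pi)$ are both independent of $R$.

To compute them, we set $s=z^2$ and $y(s)=1/(1-\eps^2)\ge1$. We define
$$
h(s)\equiv\sqrt s\,\big(y(s)-\tfrac14\big)\quad\text{for } s\ge0,
$$
and $h=0$ for $s<0$. Since $U'=zy(1-\eps)$, we have $U'(z)^2+U'(-z)^2=4h^2-s/4$. On each sheet
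$U''=d(U'^2)/ds$, and therefore
\be\label{inv1}
Q(0)+Q(\pi)=\tfrac14-4\,(h^2)'(R^2).
\ee
Next, $U''dt=dU'/r$. Only the odd part $zy$ of $U'$ contributes to the integral, so
\be\label{inv2}
-\pi\bar Q=\int_{z=-R}^{z=R}\f{d(zy)}{\sqrt{R^2-z^2}}=2\,\cA[h'](R^2)+\f\pi4 .
\ee

Equation \eqref{inv1} shows that $h^2$ is affine for $s>s_0$. As $h\ge\f34\sqrt s$, the function $h$
coincides there with
$$
h_*(s)=B\sqrt{(s-s_*)_+}\,,\qquad B>0,\quad s_*\le s_0 .
$$
The difference $d=h'-h_*'$ is integrable and has compact support. Since $\cA[h_*']=\pi B/2$,
Eq.~\eqref{inv2} shows that $\cA[d](w)$ is constant for $w>s_0$. At large $w$ we have the convergent
expansion
$$
\cA[d](w)=\sum_{m\ge0}\binom{2m}{m}\f{w^{-m-1/2}}{4^m}\int s^m\,d(s)\,ds .
$$
The constant is thus zero and every moment of $d$ vanishes. Hence $d=0$, and $h=h_*$ on the whole
line. Now $h$ is positive exactly for $s>0$, so $s_*=0$ and $y$ is constant. Finally $y(0)=1$ gives
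$\eps=0$. Together with (C), this proves:

\result{E}{For coordinates \eqref{V} with a complete flow, $X_n$ and $\vec X^2$ are both discrete if
and only if $U''$ is a positive constant, that is, if and only if the $X_\mu$ and $j_\mn$ obey
Snyder's $\so(4,1)$ relations.}

\medskip

We have studied covariant effective coordinates without assuming that their algebra closes. The
five-dimensional structure of \cite{GL} survives, with the quadric replaced by the hypersurface
$q^2=2U(\zeta)$. A minimal length is a bound on the time of flight in the potential $U$, and a
discrete coordinate is the independence of that time from the energy. Snyder's algebra follows from
one discrete coordinate on ordinary phase space. For complete flows, the isochronous family shows that
one coordinate is not enough, and adding the distance is. We have not treated coordinates which are
non-linear in $x$ or involve spin, nor potentials which are neither monotonic nor complete. Our
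statements are also kinematical. Whether a discrete spectrum survives the mass-shell constraint is a
separate question, already for Snyder's model \cite{AA}.

\begin{thebibliography}{99}

\bibitem{KMM} A.~Kempf, G.~Mangano and R.~B.~Mann, Phys. Rev. D {\bf 52}, 1108 (1995).

\bibitem{snyder} H.~S.~Snyder, Phys. Rev. {\bf 71}, 38 (1947).

\bibitem{GL} F.~Girelli and E.~R.~Livine, {\it Non-Commutativity of Effective Space-Time Coordinates
and the Minimal Length}, arXiv:0708.3813.

\bibitem{BM} M.~V.~Battisti and S.~Meljanac, Phys. Rev. D {\bf 79}, 067505 (2009); Phys. Rev. D
{\bf 82}, 024028 (2010).

\bibitem{MMMS} S.~Meljanac, D.~Meljanac, S.~Mignemi and R.~\v{S}trajn, {\it Snyder-type spaces,
twisted Poincar\'e algebra and addition of momenta}, arXiv:1608.06207.

\bibitem{MNT} T.~Mas{\l}owski, A.~Nowicki and V.~M.~Tkachuk, {\it Deformed Heisenberg algebra and
minimal length}, arXiv:1201.5545.

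\bibitem{BPW} P.~Bosso, L.~Petruzziello and F.~Wagner, {\it The minimal length: a cut-off in
disguise?}, arXiv:2302.04564.

\bibitem{SM} S.~Segreto and G.~Montani, {\it $n$-dimensional non-commutative GUP quantization and
application to the Bianchi I model}, arXiv:2401.17113.

\bibitem{QT} C.~Quesne and V.~M.~Tkachuk, J. Phys. A {\bf 39}, 10909 (2006); {\it Lorentz-covariant
deformed algebra with minimal length}, arXiv:quant-ph/0612093.

\bibitem{pye} J.~Pye, {\it Covariant bandlimitation from Generalized Uncertainty Principles},
arXiv:1903.12160.

\bibitem{LL} L.~D.~Landau and E.~M.~Lifshitz, {\it Mechanics} (Pergamon, 1976), \S12.

\bibitem{GeLe} I.~M.~Gelfand and B.~M.~Levitan, Dokl. Akad. Nauk SSSR {\bf 88}, 593 (1953).

\bibitem{RS} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical Physics I: Functional
Analysis} (Academic Press, 1980).

\bibitem{besse} A.~L.~Besse, {\it Manifolds all of whose Geodesics are Closed} (Springer, 1978),
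Chap.~4.

\bibitem{LS} L.~Lu and A.~Stern, {\it Snyder space revisited}, arXiv:1108.1832.

\bibitem{AA} G.~Amelino-Camelia and V.~Astuti, {\it Misleading inferences from discretization of empty
spacetime: Snyder-noncommutativity case study}, arXiv:1404.4773.

\end{thebibliography}

\end{document}
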